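\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\FF}{\mathbb F}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\begin{document}

\title{Linear balls and sharp multiplicity bounds for spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We bound the multiplicity of the Stanley--Reisner ring of a simplicial sphere from both sides in terms of its shifts. Suppose that a $(d-1)$-sphere has a minimal nonface of dimension greater than $d/2$. Then our upper bound is the exact maximum for every sequence of shifts. Our lower bound exceeds that of the multiplicity conjecture by a factor which can approach the codimension, and it is attained by boundaries of linear balls. The threshold $d/2$ for this lower bound is best possible. In characteristic two a more general lower bound holds for Cohen--Macaulay complexes.
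\end{abstract}

\section*{Introduction}

Let $S$ be a polynomial ring over a field $K$ and $R=S/I$ a homogeneous Cohen--Macaulay algebra of codimension $p$, with multiplicity $e(R)$ and graded Betti numbers $\beta_{i,j}$. Its minimal and maximal shifts are
\[
m_i=\min\{j:\beta_{i,j}\neq0\},\qquad M_i=\max\{j:\beta_{i,j}\neq0\}.
\]
The multiplicity conjecture of Herzog, Huneke and Srinivasan \cite{HS} is the pair of inequalities
\begin{equation}\label{HHS}
\frac{m_1\cdots m_p}{p!}\le e(R)\le\frac{M_1\cdots M_p}{p!}.
\end{equation}

Hibi and Singla \cite[Theorem 1.2]{HiS} proved \eqref{HHS} for the boundary of a ball under two hypotheses: a condition (A1) on the inside faces, and unimodality (A2) of the $h$-vector of the boundary. Both hold for a \emph{linear ball}, that is, a ball whose Stanley--Reisner ideal has a linear resolution. Soon afterwards Eisenbud and Schreyer \cite{ES} proved \eqref{HHS} in general by establishing the conjectures of Boij and S\"oderberg \cite{BS}. For Gorenstein algebras there are better bounds in the quasi-pure case \cite{Sr} and in codimension three \cite{MNR}. El Khoury, Kummini and Srinivasan \cite{EKS} gave a better upper bound in general, and asked for strong lower bounds.

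Here we look for the true bounds for spheres. Let $\Sigma$ be a sphere of dimension $d-1$ with $n$ vertices, let $p=n-d\geq2$, and write $e(\Sigma)$ for the multiplicity of $K[\Sigma]$, which is the number of facets. We prove (Theorem \ref{main}) that
\begin{equation}\label{upper}
e(\Sigma)\le\Psi(\fl{d/2})+\Psi(\fl{(d-1)/2}),
\end{equation}
where
\[
\Psi(k)=\binom{p+k}{p}-\sum_{i=1}^{p-1}\binom{p+k-m_i}{p-i+1}
\]
and $\binom ab=0$ for $a<b$. We also prove a lower bound for every sphere. When $\Sigma$ has a minimal nonface of dimension greater than $d/2$, it reads
\begin{equation}\label{lower}
e(\Sigma)\geq\frac{m_1\cdots m_{p-1}}{p!}\Big(m_p+\sum_{i=1}^{p-1}(M_i-m_i)\Big).
\end{equation}
If $p$ and $m_1,\dots,m_{p-1}$ are fixed and $d\to\infty$, then \eqref{lower} is asymptotically $p$ times the lower bound in \eqref{HHS}. In the same situation \eqref{upper} is $O(d^{p-1})$, while the upper bounds of \eqref{HHS} and of \cite{EKS} have order $d^p$.

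The bound \eqref{upper} is attained by a polytope for \emph{every} sequence of shifts of a sphere with a minimal nonface of dimension at least $d/2$ (Theorem \ref{attain}). Equality in \eqref{lower} is governed by balls with a pure resolution (Proposition \ref{equality}). In particular we obtain the exact minimum and maximum in the class considered in \cite{HiS}, without assuming (A2) (Corollaries \ref{A1} and \ref{A1sharp}). It is natural to hope that \eqref{lower} holds for all spheres, but it already fails when the largest minimal nonface has dimension $d/2$ (Example \ref{pentagon}). It also fails, by an unbounded factor, for Gorenstein algebras with the same shifts as spheres that satisfy it (Example \ref{algebra}).

In characteristic two the lower bound extends to Cohen--Macaulay complexes, and the argument can be iterated (Theorem \ref{CM}). This gives the exact minimum for further sequences of shifts, and an improvement of \eqref{HHS} by a factor which can approach $p!$.

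The lower bounds come from applying Boij--S\"oderberg theory after dividing by Lefschetz elements. The comparison of Betti numbers under such a division goes back to Migliore and Nagel \cite{MN}. Novik and Zheng \cite{NZ} recently made related use of this quotient, showing that an initial segment of the $g$-vector of a sphere without large minimal nonfaces is level. Other lower bounds for such spheres are in \cite{GKN,Ne}. The Lefschetz elements are supplied by the anisotropy method of Papadakis and Petrotou \cite{PP}, developed further in \cite{APP,KX,AK1,AK2}.

We do not determine the minimum of $e(\Sigma)$ for every sequence of shifts. For spheres all of whose minimal nonfaces are small, our bounds remain valid but can be weaker than \eqref{HHS}.

\section{The Multiplicity Bounds}

We begin with notation and known facts; see \cite{BH} for background. The Hilbert series of a graded algebra $A$ is denoted by $F(A,\lambda)$, and the $h$-polynomial of a simplicial complex $\Delta$ by $h(\Delta,\lambda)$. For power series, $G\preceq H$ means that each coefficient of $G$ is at most the corresponding coefficient of $H$. We put
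\[
r_i=m_i-i,\qquad\text{so that}\qquad r_1\le r_2\le\dots\le r_p.
\]
A sphere or a ball is a simplicial complex whose geometric realization is homeomorphic to one. Let $\Sigma$ be a sphere of dimension $d-1$ on $[n]$ and $p=n-d$. Then $K[\Sigma]$ is Gorenstein, and the following hold.
\begin{enumerate}
\item[(P1)] $h_j=h_{d-j}$ for all $j$.
\item[(P2)] $m_p=M_p=n$ and $M_i=n-m_{p-i}$. In particular the largest dimension of a minimal nonface is $M_1-1=d-r_{p-1}$.
\item[(P3)] The Betti numbers depend only on the characteristic of $K$, and they are smallest in characteristic zero. This follows from Hochster's formula and is true for any complex.
\end{enumerate}

For a polynomial $G$ and an integer $\rho$ we set
\[
\partial_\rho G=\frac{G(\lambda)-\lambda^{\rho+1}G(1/\lambda)}{1-\lambda}.
\]
If $G=\sum G_j\lambda^j$ has degree at most $\rho/2$, then $\partial_\rho G=\sum_jG_j(\lambda^j+\dots+\lambda^{\rho-j})$. For a ball or homology ball $\Delta$ of dimension $d$ one has $h(\partial\Delta,\lambda)=\partial_d\,h(\Delta,\lambda)$.

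Let $a=(a_1<\dots<a_q)$ be a sequence of positive integers and $a_0=0$. By \cite[Theorem 0.1]{ES}, a polynomial ring in $q$ variables has a module of finite length with a pure resolution with shifts $a_0,\dots,a_q$. Let $\pi_a(\lambda)$ be its Hilbert series divided by its number of generators. This polynomial has nonnegative coefficients and degree $a_q-q$. The Herzog--K\"uhl equations give
\[
(1-\lambda)^q\pi_a(\lambda)=(-1)^qa_1\cdots a_q\sum_{i=0}^q\frac{\lambda^{a_i}}{\prod_{j\ne i}(a_i-a_j)}.
\]
The sum $\sum_i a_i^k/\prod_{j\neq i}(a_i-a_j)$ equals $0$ for $k<q$, equals $1$ for $k=q$, and equals $\sum a_i$ for $k=q+1$. Substituting $\lambda=\exp t$ we get
\[
\pi_a(1)=\frac{a_1\cdots a_q}{q!},\qquad
\pi_a'(1)=\pi_a(1)\Big(\frac{a_1+\dots+a_q}{q+1}-\frac q2\Big).
\]
Since $(\partial_\rho G)(1)=(\rho+1)G(1)-2G'(1)$, it follows that for $\rho=a_{q+1}-(q+1)$ the value $(\partial_\rho\pi_a)(1)$ is
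\begin{equation}\label{Lambda}
\Lambda(a_1,\dots,a_{q+1}):=\frac{a_1\cdots a_q}{(q+1)!}\Big((q+1)a_{q+1}-2\sum_{i=1}^qa_i\Big).
\end{equation}

\begin{Theorem}\label{main}
Let $\Sigma$ be a sphere of dimension $d-1$ on $[n]$ with $p=n-d\geq2$, and let $K$ be any field.
\begin{enumerate}
\item[(a)] The upper bound \eqref{upper} holds.
\item[(b)] Put $a_i=\min\{m_i,\ i+\fl{(d-1)/2}\}$ for $1\le i<p$. Then $h(\Sigma,\lambda)\succeq\partial_d\,\pi_{(a_1,\dots,a_{p-1})}$, and hence
\[
e(\Sigma)\geq\Lambda(a_1,\dots,a_{p-1},n).
\]
\item[(c)] If $\Sigma$ has a minimal nonface of dimension greater than $d/2$, then the lower bound \eqref{lower} holds.
\end{enumerate}
\end{Theorem}

Face numbers are nonnegative combinations of the $h$-numbers, so (b) also bounds every face number from below.

The proof needs three lemmas. The first is due to Boij and S\"oderberg \cite{BS}, given the decomposition theorem of \cite{ES}; we recall the argument.

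\begin{Lemma}\label{pure}
Let $B$ be a graded Artinian quotient of a polynomial ring in $q$ variables, and let $a=(a_1<\dots<a_q)$ be positive integers with $a_i\le m_i(B)$. Then $F(B,\lambda)\succeq\pi_a$. If equality holds, then $B$ has a pure resolution with shifts $a_1,\dots,a_q$.
\end{Lemma}

\begin{proof}
By \cite[Theorem 0.2]{ES}, the Betti table of $B$ is a convex combination of pure tables, normalized by $\beta_{0,0}=1$, of types $b$ with $b_i\geq m_i(B)\geq a_i$. So it suffices to show that $\pi_b-\pi_a$ is nonzero with nonnegative coefficients when $b$ is obtained from $a$ by raising one entry by one.

In this case the polynomial $(1-\lambda)^q(\pi_b-\pi_a)$ involves only the $q+1$ exponents $c_0<\dots<c_q$ which occur in $a$ or $b$. Up to a scalar there is just one polynomial with these exponents divisible by $(1-\lambda)^q$. Hence $\pi_b-\pi_a=\gamma\lambda^{c_0}\pi_{(c_1-c_0,\dots,c_q-c_0)}$ for some $\gamma$. Evaluation at $\lambda=1$ shows that $\gamma>0$.
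\end{proof}

Let $t_{iv}$, $1\le i,v\le n$, be indeterminates, and put $\theta_i=\sum_v t_{iv}x_v$. For spheres and $D=d$, the next lemma is the theorem of Papadakis and Petrotou \cite{PP}. In Section 3 we need it when $D$ exceeds the Krull dimension, so we give a full proof. The use of derivations comes from \cite{PP}, the final induction is as in \cite{AK1}, and the relevance of Frobenius splitting is pointed out in \cite{AK2}.

\begin{Lemma}\label{lefschetz}
Let $\Delta$ be a simplicial complex on $[n]$, let $L=\FF_2(t_{iv})$ and $R=L[\Delta]$. For $D<n$ put $A=R/(\theta_1,\dots,\theta_D)$ and $\ell=\theta_{D+1}$. Suppose that for some $\rho\geq0$
\begin{enumerate}
\item[(i)] $F(A,\lambda)\equiv(1-\lambda)^DF(R,\lambda)\pmod{\lambda^{\rho+1}}$, and
\item[(ii)] the socle of $A$ is zero in degrees less than $\rho$.
\end{enumerate}
Then $\ell^{\rho-2j}\colon A_j\to A_{\rho-j}$ is injective for $0\le j\le\rho/2$.
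\end{Lemma}

\begin{proof}
Write $\Theta=(\theta_1,\dots,\theta_D)$ and $Q=(\theta_1^2,\dots,\theta_D^2)$. Choose monomials whose classes form a basis of $A$, and let $V\subset R$ be their span. Then $R$ is the sum of the spaces $V\theta^\alpha$, where $\theta^\alpha=\theta_1^{\alpha_1}\cdots\theta_D^{\alpha_D}$. By (i), every element of degree at most $\rho$ has a \emph{unique} expansion $\sum_\alpha b_\alpha\theta^\alpha$ with $b_\alpha\in V$. It lies in $\Theta$ if and only if $b_0=0$. It lies in $Q$ if and only if $b_\alpha=0$ whenever $\theta^\alpha$ is squarefree.

Let $\delta_{iv}$ be the derivation of $R$ which applies $\partial/\partial t_{iv}$ to the coefficients of the monomials. It preserves degrees, $V$ and $Q$, and it kills all squares.

\emph{Step 1. If $u\in R_j$, $2j\le\rho$ and $u^2\in\Theta$, then $u^2\in Q$.}
Write $u^2\equiv\sum_{U\subset[D]}b_U\theta_U$ modulo $Q$, where $\theta_U=\prod_{i\in U}\theta_i$, $b_U\in V$ and $b_\emptyset=0$. Suppose that $T$ is minimal under inclusion with $b_T\neq0$, and pick $i\in T$. For every $v$,
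\[
0=\delta_{iv}(u^2)\equiv\sum_U(\delta_{iv}b_U)\theta_U+\sum_{U\ni i}x_vb_U\theta_{U\setminus\{i\}}\pmod Q.
\]
Expand the right hand side and take the coefficient of $\theta_{T\setminus\{i\}}$. By minimality of $T$, the first sum contributes nothing, and in the second only $U=T$ contributes. We obtain $x_vb_T\in\Theta$ for all $v$. Thus $b_T$ is a nonzero socle element of $A$ of degree $2j-|T|<\rho$, contrary to (ii).

\emph{Step 2. If $u^2\in Q$, then $u\in\Theta$.}
Let $L^2\subset L$ be the subfield of squares and $\kappa\colon L\to L^2$ an $L^2$-linear projection. Define an additive map $\varphi$ by $\varphi(cx^{2\alpha})=\sqrt{\kappa(c)}\,x^\alpha$, and by $\varphi(cx^\alpha)=0$ if $x^\alpha$ is not a square. It is well defined on $R$ because $I_\Delta$ is a squarefree monomial ideal. It satisfies $\varphi(1)=1$ and $\varphi(y^2z)=y\varphi(z)$. If $u^2=\sum\theta_i^2z_i$, then $u=\varphi(u^2)=\sum\theta_i\varphi(z_i)$.

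\emph{Step 3. If $0\neq u\in A_j$ and $2j+s\le\rho$, then $\ell^su^2\neq0$.}
We use induction on $s$. The case $s=0$ follows from Steps 1 and 2.

Suppose that $s$ is odd and $\ell^su^2=0$. The derivations $\delta_{D+1,v}$ preserve $\Theta$, so they act on $A$. Applying them gives $x_v\ell^{s-1}u^2=0$ for all $v$. By (ii), $\ell^{s-1}u^2=0$, contrary to the induction hypothesis.

If $s>0$ is even, then $\ell^{s/2}u\neq0$ by the induction hypothesis. The case $s=0$, applied to this element, gives $\ell^su^2\neq0$.

Taking $s=\rho-2j$ proves the lemma.
\end{proof}

The last lemma holds over any field. Its part (b) is a form of the comparison in \cite[Section 8]{MN}.

\begin{Lemma}\label{step}
Let $A$ be a graded Artinian quotient of a polynomial ring $P$, and let $\ell\in P$ be a nonzero linear form such that $\ell^{\rho-2j}\colon A_j\to A_{\rho-j}$ is injective for $0\le j\le\rho/2$. Regard $B=A/\ell A$ as a quotient of $\bar P=P/(\ell)$. For an integer $0\le\sigma<\rho/2$ the following hold.
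\begin{enumerate}
\item[(a)] $F(B,\lambda)\equiv(1-\lambda)F(A,\lambda)\pmod{\lambda^{\sigma+2}}$.
\item[(b)] $m_i(B)\geq\min\{m_i(A),\ i+\sigma\}$ for $1\le i\le\dim\bar P$.
\item[(c)] If $G\preceq F(B,\lambda)$ and $\deg G\le\sigma$, then $\partial_\rho G\preceq F(A,\lambda)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The map $\ell\colon A_j\to A_{j+1}$ is injective for $j<\rho/2$. This gives (a), and shows that $Z=(0:_A\ell)(-1)$ vanishes in degrees at most $\sigma+1$.

Extend $\ell$ to a basis $y_1,\dots,y_q,\ell$ of $P_1$. The Koszul complex of $A$ on this basis is the Koszul complex on $y_1,\dots,y_q$ of the two-term complex $\ell\colon A(-1)\to A$, whose homology modules are $B$ and $Z$. Hence there is an exact sequence
\[
\Tor_i^P(A,K)\longrightarrow\Tor_i^{\bar P}(B,K)\longrightarrow\Tor_{i-2}^{\bar P}(Z,K).
\]
The last term vanishes in degrees less than $i+\sigma$, which proves (b).

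For $t\le\rho/2$, the coefficients of $\lambda^t$ and of $\lambda^{\rho-t}$ in $\partial_\rho G$ both equal
\[
\sum_{j\le t}G_j\le\sum_{j\le t}\dim B_j=\dim A_t\le\dim A_{\rho-t}.
\]
This proves (c).
\end{proof}

For the upper bound we use two standard results. By the theorem of Bigatti, Hulett and Pardue \cite{Pa}, the lexsegment ideal $J\subset P=K[y_1,\dots,y_p]$ with a given Hilbert function has the largest graded Betti numbers among the ideals with that Hilbert function. Write $G(J)$ for its minimal monomial generators and $\max u$ for the largest index of a variable dividing $u$. By Eliahou and Kervaire \cite{EK}:
\begin{enumerate}
\item[(F1)] For $i\geq1$, $\beta_{i,i+j}(P/J)\neq0$ if and only if some $u\in G(J)$ has degree $j+1$ and $\max u\geq i$.
\item[(F2)] Each monomial of $J$ is uniquely a product $uw$ with $u\in G(J)$ and $w$ a monomial in $y_{\max u},\dots,y_p$.
\end{enumerate}

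\begin{proof}[Proof of Theorem \ref{main}]
(a) We may assume that $K$ is infinite. Let $A$ be an Artinian reduction of $K[\Sigma]$, written as a quotient of $P=K[y_1,\dots,y_p]$. Let $J$ be the lexsegment ideal with $F(P/J,\lambda)=F(A,\lambda)$. For each $i<p$ we have $\beta_{i,m_i}(P/J)\neq0$. By (F1), $J$ has a minimal generator $u$ of degree $r_i+1$ with $\max u\geq i$.

Suppose that $l=\max u\geq2$, and write $u=u'y_l^c$ with $y_l\nmid u'$. Then $u'y_{l-1}^c\in J$. A minimal generator dividing this monomial cannot divide $u'$, so its largest index is exactly $l-1$. Its degree is at most $\deg u$. Repeating this, we find $u_i\in G(J)$ with $\max u_i=i$ and $\deg u_i\le r_i+1$.

The generators $u_1,\dots,u_{p-1}$ are distinct. By (F2), each $u_i$ accounts for at least $\binom{p+k-m_i}{p-i+1}$ monomials of $J$ of degree at most $k$, and no monomial is counted twice. Therefore
\begin{equation}\label{partial}
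h_0+\dots+h_k\le\Psi(k)\qquad\text{for all }k\geq0.
\end{equation}
By (P1), $e(\Sigma)$ is the sum of the left hand sides for $k=\fl{d/2}$ and $k=\fl{(d-1)/2}$.

(b) Over both $\FF_2(t_{iv})$ and $\QQ(t_{iv})$, the forms $\theta_1,\dots,\theta_d$ are a regular sequence on the Stanley--Reisner ring $R$ of $\Sigma$. The quotient $A$ is Gorenstein of socle degree $d$, with Hilbert series $h(\Sigma,\lambda)$. Put $\ell=\theta_{d+1}$.

In characteristic two, Lemma \ref{lefschetz} and (P1) show that $\ell^{d-2j}\colon A_j\to A_{d-j}$ is bijective. Equivalently, the ideal $(\theta_1,\dots,\theta_d,\ell^{d-2j})$ contains $R_{d-j}$. This is the surjectivity of a matrix with entries in $\ZZ[t_{iv}]$. A minor which is nonzero modulo $2$ is nonzero, so the same maps are bijective over $\QQ(t_{iv})$.

We now work over $\QQ(t_{iv})$. By (P3), $m_i(A)\geq m_i\geq a_i$ for $i<p$. Apply Lemma \ref{step} with $\rho=d$ and $\sigma=\fl{(d-1)/2}$. Its part (b) gives $m_i(A/\ell A)\geq a_i$, so $F(A/\ell A,\lambda)\succeq\pi_a$ by Lemma \ref{pure}. Since $\deg\pi_a\le\sigma$, its part (c) gives $h(\Sigma,\lambda)\succeq\partial_d\pi_a$. Now set $\lambda=1$ and use \eqref{Lambda}.

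(c) By (P2) the hypothesis says that $r_{p-1}<d/2$, so $a_i=m_i$ for all $i<p$. Also by (P2),
\[
pn-2\sum_{i<p}m_i=m_p+\sum_{i<p}(M_i-m_i).\qedhere
\]
\end{proof}

The proof of (a) applies without change to any homogeneous Gorenstein algebra, with $d=m_p-p$.

We now return to the setting of \cite{HiS}. Let $\Delta$ be a ball of dimension $d$ on $[n]$ with all vertices on its boundary, and put $p=n-d$. Let $m$ be the least cardinality of a nonface, and assume that $2\le m\le d/2+1$. A face not in $\partial\Delta$ is an \emph{inside face}. In this normalization the first hypothesis of \cite{HiS} is:
\begin{enumerate}
\item[(A1)] every inside face has at least $m$ vertices, and some minimal inside face has exactly $d+2-m$ vertices.
\end{enumerate}
Let $c(n,d)=\binom{p+\fl{d/2}}{p}+\binom{p+\fl{(d-1)/2}}{p}$, where $p=n-d$. For $d\geq2$ this is the number of facets of the cyclic $d$-polytope with $n$ vertices.

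\begin{Corollary}\label{A1}
Assume \textup{(A1)} and put $r=m-1$. Then
\[
2\binom{p+r}{p}+(d-1-2r)\binom{p+r-1}{p-1}\le e(\partial\Delta)
\]
and
\[
e(\partial\Delta)\le c(n,d)-c(n-2r,d-2r)+d+1-2r.
\]
\end{Corollary}

\begin{proof}
Every nonface of $\partial\Delta$ has at least $m$ elements, so $r_1\geq r$. A minimal inside face of $\Delta$ is a minimal nonface of $\partial\Delta$, so $r_{p-1}\le r$ by (P2). Hence $r_i=r$ for all $i<p$, as was observed in \cite{HiS}.

Summing binomial coefficients gives $\Psi(k)=\binom{p+k}p-\binom{p+k-r}p+k-r+1$ for $k\geq r-1$. So the second inequality is \eqref{upper}.

The left hand side of the first inequality is $\Lambda(m_1,\dots,m_p)$. If $r<d/2$, apply Theorem \ref{main}(c). If $r=d/2$, then $h_j=\binom{p+j-1}{j}$ for $j\le d/2$, and equality holds.
\end{proof}

The first of these estimates occurs, under the additional hypothesis (A2), as a step in the proof of \cite[Theorem 1.2]{HiS}.

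\section{Extremal Spheres}

In this section we show that the bounds are attained and that the hypothesis of Theorem \ref{main}(c) cannot be weakened. We use the computation by Migliore and Nagel of the Betti numbers of the Billera--Lee polytopes \cite{BL}.

\begin{Theorem}[{\cite[Theorem 8.13 and Section 9]{MN}}]\label{MNthm}
Let $K$ have characteristic zero. Let $J$ be a lexsegment ideal of $\bar P=K[y_1,\dots,y_{p-1}]$ with $\mm^{\fl{d/2}+1}\subset J\subset\mm^2$, where $\mm$ is the graded maximal ideal. Then there is a simplicial $d$-polytope with $n=d+p$ vertices whose boundary $\Sigma$ satisfies $h(\Sigma,\lambda)=\partial_dF(\bar P/J,\lambda)$ and
\[
\beta_{i,j}(K[\Sigma])=\beta_{i,j}(\bar P/J)+\beta_{p-i,n-j}(\bar P/J).
\]
\end{Theorem}

The first summand vanishes for $j-i>d/2$ and the second for $j-i<d/2$. Consequently $m_i(K[\Sigma])=m_i(\bar P/J)$ for $i<p$.

\begin{Theorem}\label{attain}
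Let $p\geq2$, let $1\le r_1\le\dots\le r_{p-1}\le d/2$ be integers, and let $K$ be any field. Consider the spheres of dimension $d-1$ with $d+p$ vertices and $m_i=i+r_i$ for all $i<p$.
\begin{enumerate}
\item[(a)] One of them is polytopal and attains the bound \eqref{upper}.
\item[(b)] If $r_1=\dots=r_{p-1}$, then one of them is polytopal and attains the bound \eqref{lower}.
\end{enumerate}
\end{Theorem}

\begin{proof}
(a) Put $k=\fl{d/2}$, $r_0=0$ and
\[
u_i=y_i\prod_{j=1}^iy_j^{\,r_j-r_{j-1}}\qquad(1\le i<p).
\]
These monomials generate a universal lexsegment ideal; see \cite{MH}. Indeed, a monomial of the same degree as $u_i$ which is lexicographically larger first differs from $u_i$ at some index $j<i$, and is then divisible by $u_j$. Also no $u_j$ divides another $u_i$.

Thus $J=(u_1,\dots,u_{p-1})+\mm^{k+1}$ is a lexsegment ideal. Its minimal generators are the $u_i$, with $\deg u_i=r_i+1$ and $\max u_i=i$, together with some monomials of degree $k+1$. By (F1), $m_i(\bar P/J)=i+r_i$.

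Let $\Sigma$ be the sphere of Theorem \ref{MNthm}. It has the required shifts in characteristic zero. In degrees at most $k$, its $h$-vector is the Hilbert function of $K[y_1,\dots,y_p]/(u_1,\dots,u_{p-1})$. By (F2), equality holds in \eqref{partial} up to degree $k$, and hence in \eqref{upper}.

Over another field the minimal shifts can only be smaller, by (P3). The right hand side of \eqref{upper} is strictly increasing in each $r_i$ in the range $r_i\le k$. A smaller shift would therefore contradict Theorem \ref{main}(a).

(b) Let $r$ be the common value and take $J=\mm^{r+1}$, which has a linear resolution. Then $h(\Sigma,\lambda)=\partial_d\pi_{(r+1,\dots,r+p-1)}$, which gives equality in \eqref{lower}. The shifts are as required in characteristic zero. They are so over every field by (P3), since $m_1$ does not depend on the field.
\end{proof}

\begin{Corollary}\label{A1sharp}
For all $n\geq d+2$ and $2\le m\le d/2+1$, each of the two bounds in Corollary \ref{A1} is attained by a ball satisfying \textup{(A1)}.
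\end{Corollary}

\begin{proof}
Let $\Sigma$ be either of the polytopal spheres of Theorem \ref{attain} with all $r_i=m-1$. By (P2) it has a minimal nonface $U$ with $d+2-m$ elements. It also has a minimal nonface $W\neq U$ with $m$ elements. (If $d+2-m=m$, then all minimal nonfaces have $m$ elements, and there are at least $p\geq2$ of them.)

Choose $v\in U\setminus W$, and let $\Delta$ be the cone with apex $v$ over the ball formed by the faces of $\Sigma$ not containing $v$. Then $\partial\Delta=\Sigma$. The minimal nonfaces of $\Sigma$ containing $v$ are the minimal inside faces of $\Delta$, and the others are its minimal nonfaces. So (A1) holds.
\end{proof}

Equality in \eqref{HHS} characterizes pure resolutions. We have the following analogue for \eqref{lower}.

\begin{Proposition}\label{equality}
Let $K$ have characteristic zero, and let $\Sigma$ be as in Theorem \ref{main}, with a minimal nonface of dimension at least $d/2+1$. Then equality holds in \eqref{lower} if and only if $\Sigma$ is the boundary of a homology ball $\Delta$ over $K$ on $[n]$ such that $K[\Delta]$ has a pure resolution with shifts $m_1,\dots,m_{p-1}$.
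\end{Proposition}

\begin{proof}
Put $\pi=\pi_{(m_1,\dots,m_{p-1})}$ and $r=r_{p-1}$, so that $\deg\pi=r\le d/2-1$. If such a ball exists, then $h(\Sigma,\lambda)=\partial_d\pi$ and equality holds.

Conversely, equality and Theorem \ref{main}(b) force $h(\Sigma,\lambda)=\partial_d\pi$. In particular $h_r=h_{r+1}$. The proof of Theorem \ref{main}(b) shows that $\Sigma$ has the weak Lefschetz property in characteristic zero. Murai and Nevo \cite[Theorem 1.3]{MuN} proved that such a sphere, with $h_r=h_{r+1}$ and $r+1\le d/2$, bounds a homology $d$-ball $\Delta$ whose inside faces all have dimension at least $d-r$.

The inside faces generate the canonical module of $K[\Delta]$, so $\deg h(\Delta,\lambda)\le r$. As $\partial_dh(\Delta,\lambda)=\partial_d\pi$, we get $h(\Delta,\lambda)=\pi$. The ideals $I_\Delta$ and $I_\Sigma$ agree in degrees at most $d-r$, and $d-r\geq r+1$. Hence $K[\Delta]$ and $K[\Sigma]$ have the same Betti numbers $\beta_{i,i+j}$ for $j\le r$, and the minimal shifts of $K[\Delta]$ are $m_1,\dots,m_{p-1}$. Lemma \ref{pure}, applied to an Artinian reduction of $K[\Delta]$, shows that its resolution is pure.
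\end{proof}

When $r_1=\dots=r_{p-1}$, the balls in Proposition \ref{equality} are linear homology balls. We finish the section with the two counterexamples.

\begin{Example}\label{pentagon}
Let $X_1,\dots,X_5$ be products of $3,2,3,2,3$ distinct variables, respectively, on disjoint sets of variables. Let $\Sigma$ have Stanley--Reisner ideal
\[
(X_1X_2,\ X_2X_3,\ X_3X_4,\ X_4X_5,\ X_5X_1).
\]
It arises from a pentagon by repeated simplicial wedges \cite{PB}, so it is a sphere. Here $n=13$, $p=3$ and $d=10$. The minimal nonfaces have $5,5,5,5,6$ elements, so their largest dimension is exactly $d/2$. By (P2), $(m_1,m_2,m_3)=(5,7,13)$ and $(M_1,M_2)=(6,8)$.

The complement of a facet consists of one variable from each of three blocks forming a minimal vertex cover of the $5$-cycle. Thus $e(\Sigma)=12+27+12+18+18=87$. The right hand side of \eqref{lower} is $\frac{5\cdot7}{6}\cdot15=87.5$.
\end{Example}

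\begin{Example}\label{algebra}
Fix $d\geq4$. Following Stanley \cite{St}, take the trivial extension of $K[y_1,\dots,y_s]/\mm^d$ by its canonical module. It is a homogeneous Gorenstein algebra of socle degree $d$; let $f$ be its Macaulay dual form. Let $A$ be the Gorenstein algebra dual to $f+Z^{[d]}$, where $Z$ is a new variable. Then
\[
\dim A_j=\binom{s+j-1}{j}+\binom{s+d-j-1}{d-j}+1\qquad(0<j<d).
\]
With $p=\dim A_1$ we have $e(A)/p\to2$ as $s\to\infty$.

Let $z$ be the variable dual to $Z$. The ideal of $A$ contains a form of degree $d$ involving the monomial $z^d$, but no form of degree $j<d$ involving $z^j$. So $M_1\geq d$, and by duality $m_i=i+1$ for all $i<p$. For a sphere with these shifts, Theorem \ref{main}(c) gives $e\geq(d-1)p+2$. Thus $A$ violates \eqref{lower} by a factor tending to $(d-1)/2$.
\end{Example}

\section{Cohen--Macaulay Complexes}

In this section $K$ has characteristic two. Lemma \ref{lefschetz} does not require the Gorenstein property, and it can be applied several times in succession. This yields the following result.

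\begin{Theorem}\label{CM}
Let $\Delta$ be a Cohen--Macaulay complex over $K$ of codimension $p$. Let $a_1<\dots<a_p$ be positive integers with $a_i\le m_i$, and put $\rho_i=a_i-i$. Suppose that $1\le q<p$ and that $\rho_{i+1}>2\rho_i$ for $q\le i<p$. Then
\[
h(\Delta,\lambda)\succeq\big(\partial_{\rho_{q+1}}\pi_{(a_1,\dots,a_q)}\big)\prod_{i=q+2}^p\frac{1-\lambda^{a_i-a_{i-1}}}{1-\lambda},
\]
and in particular
\begin{equation}\label{iter}
e(\Delta)\geq\Lambda(a_1,\dots,a_{q+1})\prod_{i=q+2}^p(a_i-a_{i-1}).
\end{equation}
If $\rho_1=\dots=\rho_q\geq1$, then equality holds for some polytopal sphere with $m_i=a_i$ for all $i$.
\end{Theorem}

\begin{proof}
Let $\Delta$ have $n$ vertices. By (P3) we may take $K=\FF_2(t_{iv})$. Put $R=K[\Delta]$. For $q\le i\le p$ let $A^{(i)}=R/(\theta_1,\dots,\theta_{n-i})$, regarded as an Artinian quotient of a polynomial ring in $i$ variables. We claim that
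\begin{enumerate}
\item[(1)] $F(A^{(i)},\lambda)\equiv(1-\lambda)^{n-i}F(R,\lambda)\pmod{\lambda^{\rho_i+1}}$, and
\item[(2)] $m_j(A^{(i)})\geq a_j$ for $1\le j\le i$.
\end{enumerate}
Both hold for $i=p$, since $\theta_1,\dots,\theta_{n-p}$ is a regular sequence on $R$.

Suppose that they hold for some $i>q$. The socle of $A^{(i)}$ in degree $t$ has dimension $\beta_{i,i+t}(A^{(i)})$, which is zero for $t<\rho_i$ by (2). So Lemma \ref{lefschetz} applies with $D=n-i$ and $\rho=\rho_i$. Then Lemma \ref{step} applies with $B=A^{(i-1)}$ and $\sigma=\rho_{i-1}<\rho_i/2$. Its parts (a) and (b) give (1) and (2) for $i-1$, because $\rho_j\le\rho_{i-1}$ for $j\le i-1$. This proves the claim.

Define $G^{(q)}=\pi_{(a_1,\dots,a_q)}$ and $G^{(i)}=\partial_{\rho_i}G^{(i-1)}$ for $i>q$. Then $\deg G^{(i)}=\rho_i$. Lemma \ref{pure} gives $G^{(q)}\preceq F(A^{(q)},\lambda)$. By Lemma \ref{step}(c) and induction, $G^{(i)}\preceq F(A^{(i)},\lambda)$ for all $i$. In particular $G^{(p)}\preceq h(\Delta,\lambda)$.

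For $i\geq q+2$ the polynomial $G^{(i-1)}$ is palindromic of degree $\rho_{i-1}$, so
\[
G^{(i)}=G^{(i-1)}\,\frac{1-\lambda^{\rho_i-\rho_{i-1}+1}}{1-\lambda}.
\]
Since $\rho_i-\rho_{i-1}+1=a_i-a_{i-1}$, this proves the first inequality, and \eqref{iter} follows from \eqref{Lambda}.

For the last statement, Theorem \ref{attain}(b) gives a polytopal sphere with minimal shifts $a_1,\dots,a_{q+1}$ and $h$-polynomial $G^{(q+1)}$. For $i=q+2,\dots,p$ in turn, take the join with the boundary of a simplex on $b=a_i-a_{i-1}$ vertices. The result is again polytopal, with $h$-polynomial $G^{(i)}$. Its minimal shifts are $\min\{a_j,a_{j-1}+b\}$ for $j<i$, where $a_0=0$, and $a_{i-1}+b=a_i$. For $j<i$ we have $a_j-a_{j-1}\le\rho_{i-1}+1<b$, so these shifts are $a_1,\dots,a_i$.
\end{proof}

The two extreme choices of $q$, with $a_i=m_i$, give the following.

\begin{Corollary}
Let $\Delta$ be a Cohen--Macaulay complex over $K$ of codimension $p\geq2$.
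\begin{enumerate}
\item[(a)] If $r_p>2r_{p-1}$, then
\[
e(\Delta)\geq\frac{m_1\cdots m_{p-1}}{p!}\Big(pm_p-2\sum_{i=1}^{p-1}m_i\Big).
\]
\item[(b)] If $r_{i+1}>2r_i$ for all $1\le i<p$, then
\[
e(\Delta)\geq m_1(m_2-m_1)\cdots(m_p-m_{p-1}).
\]
This is the exact minimum for these shifts, and it is attained by a complete intersection.
\end{enumerate}
\end{Corollary}

As the ratios $m_{i+1}/m_i$ tend to infinity, the bound in (b) becomes $p!$ times the lower bound in \eqref{HHS}. We do not know whether (b) remains true under the weaker assumption $m_1\le m_2-m_1\le\dots\le m_p-m_{p-1}$, or whether Theorem \ref{CM} holds in other characteristics.

\end{document}
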